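\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ep{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Conformal heat flow with arbitrary positive coupling]{Smoothness and bubbling of the conformal heat flow with arbitrary positive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal heat flow couples harmonic map flow on a surface to a conformal change of the metric.
Park showed that it stays smooth when the coupling constant is large in terms of the target.
We prove that it stays smooth for every positive coupling constant, which is the optimal range.
We also show, with no assumption on how the energy concentrates, that every sequence of times $t_n\to\infty$ has a subsequence along which the map converges to a harmonic map and finitely many bubbles.
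The energy lost in this limit is the same for all sequences.
It is zero if the target is homogeneous or if the bubbles form towers.
\end{abstract}

\maketitle
\sloppy

\section{Introduction}
\label{sec1}

Let $(M,g_0)$ be a closed connected oriented surface, and let $N$ be a closed Riemannian manifold, isometrically embedded in $\R^L$.
The conformal heat flow (CHF), introduced by Park \cite{P23}, moves a map $f:M\to N$ and a metric $g=e^{2u}g_0$ by
\begin{equation}\label{eq1}
\begin{cases}
f_t=\tau_g(f),\\
u_t=b|df|_g^2-a.
\end{cases}
\end{equation}
Here $\tau_g$ is the tension field, $a>0$ is a constant, and $b$ is the coupling constant.
In terms of $g_0$ and the area density $\rho=e^{2u}$, the system reads
\begin{equation}\label{eq2}
\begin{cases}
\rho f_t=\tau(f)=\Delta f+A(f)(df,df),\\
\rho_t=2b|df|^2-2a\rho,
\end{cases}
\end{equation}
where $A$ is the second fundamental form of $N$.
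The energy $E(t)=E(f(t))=\frac12\int_M|df|^2$ is nonincreasing, and we write $E_0=E(0)$.

The usual harmonic map flow has a global weak solution with finitely many singular points, by Struwe \cite{S85}.
These singularities do occur; see Chang-Ding-Ye \cite{CDY92} and Topping \cite{T04}.
The second equation in \eqref{eq1} works against them by enlarging the domain where the energy density is high.
Park constructed a Struwe type solution in \cite{P23} and then proved the following, where $C_N$ is a bound for $A$, $DA$ and $D^2A$.

\begin{theorem}[Park \cite{P24}]\label{park}
If $b>2C_N^2+C_N$, then CHF with $u(0)=0$ has no finite time singularity.
\end{theorem}

Park later treated related flows for $n$-harmonic and biharmonic maps \cite{P25,P26}.
Zhang \cite{Z26} studied a flow whose conformal factor solves an elliptic equation, and excluded finite time bubbling, again for large coupling.
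To our knowledge, Theorem~\ref{park} is the best previous result for \eqref{eq1}.
Our main theorem removes its assumption on the size of $b$.

\begin{theorem}\label{main1}
Let $a>0$ and $b>0$.
For all smooth $f_0:M\to N$ and $u_0:M\to\R$, the system \eqref{eq1} has a unique smooth solution on $M\times[0,\infty)$ with initial value $(f_0,u_0)$.
\end{theorem}

The range $b>0$ is optimal.
Take $u_0=0$.
For $b=0$, the map $f$ is the usual harmonic map flow in the time variable $(e^{2at}-1)/2a$, so it can blow up.
For $b<0$ and a nonconstant harmonic map $f_0$, the solution is $f=f_0$, $\rho=e^{-2at}+\frac ba(1-e^{-2at})|df_0|^2$, and the metric degenerates in finite time.

In \cite{P24}, a large $b$ absorbs the curvature terms in the evolution of $\int\rho|f_t|^2$.
We instead follow the weighted distance $\int\rho(s)|f(s)-f(t)|^2$ to a later time slice.
Its derivative in $s$ contains the term $2b\int|df(s)|^2|f(s)-f(t)|^2$, and Hardy's inequality bounds all the other terms by the energy drop.
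So the size of $b$ only affects the constants (Proposition~\ref{key}).

At infinite time, the energy inequality only makes the tension field small in $L^1$, which is too weak for the classical bubbling analysis.
For large $b$, Park \cite[Theorem 1.4]{P24} obtained convergence to a harmonic map away from finitely many points along one sequence of times.
He assumed that a point where energy concentrates along some sequence of times is a concentration point for all large times.
We remove both assumptions and treat every sequence.
Let $\ep_0\in(0,\infty]$ be the infimum of the energies of nonconstant harmonic maps $S^2\to N$.

\begin{theorem}\label{main2}
Let $(f,u)$ be as in Theorem~\ref{main1}.
\begin{enumerate}
\item[(i)] Every sequence $t_n\to\infty$ has a subsequence with a bubble decomposition (Definition~\ref{decomp}).
It consists of a harmonic map $f_\infty:M\to N$ and $k\le E_0/\ep_0$ harmonic spheres $\omega^i$, with centers $x_n^i\to x^i$ and scales $r_n^i\to0$.
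We have $f(t_n)\to f_\infty$ uniformly and in $W^{1,2}$ on compact subsets of $M\setminus\{x^1,\dots,x^k\}$.
Also $f(x_n^i+r_n^iz,t_n)\to\omega^i(z)$ in the same sense away from a finite subset of $\R^2$.
\item[(ii)] There is $p>2$ such that $\|df(t)\|_{L^p}+\|e^{2u(t)}\|_{L^2}\le e^{o(\sqrt t)}$ as $t\to\infty$.
In particular $r_n^i\ge e^{-o(\sqrt{t_n})}$.
\item[(iii)] $e^{2u}-\frac ba|df|^2\to0$ in $L^1(M)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The energy identity is left open in \cite{P24}.
Put $E_\infty=\lim_{t\to\infty}E(t)$.
We say that a bubble decomposition \emph{consists of towers} if $d(x_n^i,x_n^j)=O(r_n^i+r_n^j)$ whenever $x^i=x^j$.

\begin{theorem}\label{main3}
Let $(f,u)$ be as in Theorem~\ref{main1}.
There is a number $\nu\ge0$ such that every bubble decomposition, along every sequence $t_n\to\infty$, satisfies
\begin{equation}\label{identity}
E_\infty=E(f_\infty)+\sum_{i=1}^kE(\omega^i)+\nu.
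\end{equation}
Moreover $\nu=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $N$ is homogeneous, for example a round sphere;
\item[(b)] $N$ is arbitrary and every bubble decomposition consists of towers, which is automatic if $E_\infty<2\ep_0$.
\end{enumerate}
\end{theorem}

We have not been able to decide whether $\nu=0$ in all cases.
For the usual flow of maps $\R^2\to S^2$, bubble decomposition along every sequence of times is due to Jendrej-Lawrie-Schlag \cite{JLS}.
For his flow, Zhang \cite{Z26} obtains a decomposition with possible neck energies.

Norms, balls and integrals refer to $g_0$, and $\|\cdot\|_p$ is the norm of $L^p(M)$.
Multiplying $g_0$ by a constant only shifts $u$, so we assume that all balls of radius at most $10$ are nearly Euclidean discs.
From now on $a,b>0$.

\section{Local existence and the main estimate}
\label{sec2}

In this section we set up the local theory and then compare the map at two different times.
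For $s\le t$, the second equation of \eqref{eq2} gives
\begin{equation}\label{rho}
\rho(t)=e^{-2a(t-s)}\rho(s)+2b\int_s^te^{-2a(t-\sigma)}|df(\sigma)|^2\,d\sigma.
\end{equation}
Short time existence is proved in \cite{P23}.
We include an argument in H\"older spaces, since it also gives the continuation criterion that we need.

\begin{lemma}\label{local}
Smooth initial data determine a unique smooth solution on a maximal interval $[0,T)$.
If $T<\infty$, then $f$ and $df$ are not both uniformly H\"older continuous on $M\times[0,T)$.
\end{lemma}

\begin{proof}
Let $\pi:\R^L\to\R^L$ be smooth, compactly supported, and equal to the nearest point projection near $N$.
Extend $A$ by $A=-D^2\pi$.
Fix $\gamma\in(0,1)$, and for $\delta\le1$ let $X_\delta$ be the space of maps $v$ with $v,dv\in C^{\gamma,\gamma/2}(M\times[0,\delta])$.
For $v$ in the closed unit ball of $X_\delta$ about $f_0$, define $\rho$ by \eqref{rho} with $s=0$ and $v$ in place of $f$, and solve
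\[
f_t-\rho^{-1}\Delta f=\rho^{-1}A(v)(dv,dv),\qquad f(0)=f_0.
\]
By the Schauder estimates \cite[Chapter IV]{LSU}, the map $v\mapsto f$ is bounded and Lipschitz into $C^{2+\gamma,1+\gamma/2}$, uniformly in $\delta$.
On functions vanishing at $t=0$, the inclusion of this space in $X_\delta$ has norm $O(\delta^{1/2})$.
So for small $\delta$ we have a contraction, which gives local existence and uniqueness.

Put $w=f-\pi(f)$.
While $f$ is near $N$, the vector $\rho w_t-\Delta w=-D\pi(f)(\rho f_t-\Delta f)$ is tangent to $N$ at $\pi(f)$, hence orthogonal to $w$.
Thus $(\rho\partial_t-\Delta)|w|^2\le0$, and $f$ stays in $N$.

Finally, suppose the space derivatives of $f$ of order at most $j$ are H\"older continuous, where $j\ge1$.
By \eqref{rho}, so are those of $\rho^{-1}$ and $A(f)(df,df)$ of order at most $j-1$.
The Schauder estimates then give order $j+1$ for $f$.
Time derivatives are read off from \eqref{eq2}.
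This proves smoothness.
It also shows that if $T<\infty$ and $f,df$ are uniformly H\"older continuous, then the solution is smooth up to $T$ and can be continued.
\end{proof}

Define
\[
D(t)=\int_M\rho|f_t|^2=-E'(t),\qquad\text{so that}\quad\int_0^TD\le E_0.
\]
By \eqref{rho}, $\int_M\rho(t)\le\int_M\rho(0)+2bE_0/a$.
Writing $\tau=\tau(f)=\rho^{1/2}\cdot\rho^{1/2}f_t$, we get for every bounded function $\varphi$
\begin{equation}\label{tension}
\|\tau\|_1^2\le CD,\qquad\|\varphi\tau\|_q^2\le\|\varphi^2\rho\|_p\,D\quad\text{if }\frac1q=\frac12+\frac1{2p}.
\end{equation}

The next proposition is the main estimate of the paper.

\begin{prop}\label{key}
There is $\Lambda\ge1$, depending only on $a$, $b$ and $N$, with the following property.
Let $t<T$ and $0<h\le\min\{t,2\}$.
Put $w(s)=f(s)-f(t)$ and $W(s)=\int_M|df(s)|^2|w(s)|^2$.
Then
\begin{equation}\label{keyeq}
\int_{t-h}^t\frac{\|dw(s)\|_2^2+W(s)+E(s)-E(t)}{t-s}\,ds\le\Lambda\big(E(t-h)-E(t)\big).
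\end{equation}
\end{prop}

\begin{proof}
For $t-h\le s<t$ define
\[
Q(s)=\frac12\int_M\rho|w|^2,\qquad I(s)=\int_M\rho\langle f_t,w\rangle,\qquad F(s)=\frac1{t-s}\int_s^t\sqrt D,
\]
where the integrands over $M$ are taken at time $s$.
By \eqref{rho}, $\rho(s)\le e^{4a}\rho(\sigma)$ for $s\le\sigma\le t$.
Minkowski's inequality therefore gives
\[
\|\rho(s)^{1/2}w(s)\|_2\le\int_s^t\|\rho(s)^{1/2}f_t(\sigma)\|_2\,d\sigma\le e^{2a}(t-s)F(s).
\]
Hardy's inequality says that $\int_{t-h}^tF^2\le4\int_{t-h}^tD$.
Hence
\begin{equation}\label{hardy}
\int_{t-h}^t\frac{|I|+Q}{t-s}\,ds\le C\int_{t-h}^t\big(\sqrt D\,F+F^2\big)\le C\big(E(t-h)-E(t)\big).
\end{equation}

The equation for $\rho$ gives $Q'=I+bW-2aQ$.
Since $Q(s)=O((t-s)^2)$, integration by parts gives
\[
\int_{t-h}^t\frac{Q'(s)}{t-s}\,ds=-\frac{Q(t-h)}h-\int_{t-h}^t\frac{Q(s)}{(t-s)^2}\,ds\le0.
\]
It follows that
\begin{equation}\label{West}
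b\int_{t-h}^t\frac W{t-s}\,ds\le\int_{t-h}^t\frac{|I|+2aQ}{t-s}\,ds.
\end{equation}

As in the energy convexity argument of Colding-Minicozzi \cite{CM08}, we use that for $y,y'\in N$ the component of $y-y'$ normal to $T_yN$ is at most $C|y-y'|^2$.
Since $A(f)(df,df)$ is normal, at time $s$ we get
\[
\begin{split}
\frac12\|dw\|_2^2+E(s)-E(t)&=\int_M\langle df,dw\rangle\\
&=-I+\int_M\langle A(f)(df,df),w\rangle\le|I|+CW.
\end{split}
\]
Divide by $t-s$, integrate, and apply \eqref{West} and \eqref{hardy}.
\end{proof}

Put $\alpha=1/\Lambda$, and define the time averages
\[
\xi_h(t)=\frac1h\int_{t-h}^tdf(s)\,ds.
\]

\begin{cor}\label{holder}
Let $0<h\le h_0\le\min\{t,1\}$.
With $C=C(a,b,N)$ we have
\begin{gather}
E(t-h)-E(t)+\|df(t)-\xi_h(t)\|_2^2\le CE_0(h/h_0)^\alpha,\label{decay}\\
|\xi_h(t)|^2\le Ch^{-1}\rho(t)\quad\text{on }M.\label{average}
\end{gather}
Also, for $1\le s\le t\le s+1$,
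\begin{equation}\label{slow}
\|df(t)-df(s)\|_2^2\le C\big(E(s-1)-E(t)\big).
\end{equation}
\end{cor}

\begin{proof}
Let $e(h)=E(t-h)-E(t)$ and $\Phi(h)=\int_0^he(\sigma)\,d\sigma/\sigma$.
By \eqref{keyeq}, $\Phi\le\Lambda e=\Lambda h\Phi'$, so $h^{-\alpha}\Phi$ is nondecreasing.
For $h\le h_0/2$ this gives
\[
e(h)\log2\le\Phi(2h)\le(2h/h_0)^\alpha\Lambda E_0.
\]
For $h\ge h_0/2$ we use $e(h)\le E_0$.
Jensen's inequality and \eqref{keyeq} give $\|df(t)-\xi_h(t)\|_2^2\le\Lambda e(h)$.
This proves \eqref{decay}.
Jensen's inequality and \eqref{rho} give \eqref{average}.
For \eqref{slow}, compare both $df(s)$ and $df(t)$ with $df(\sigma)$, average over $\sigma\in[s-1,s]$, and apply \eqref{keyeq} with final times $s$ and $t$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}
\label{sec3}

Suppose that the maximal time $T$ is finite.
We work on $[T/2,T)$ and take $h_0=\min\{T/4,1\}$.
Constants may depend on the solution, on $T$ and on the exponent $p$, but not on $t$.
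The use of Gronwall's inequality for the conformal factor, and of the differentiated equation, follows \cite{P23,P24}.
Corollary~\ref{holder} takes the place of the assumption on $b$.

\medskip\noindent
\emph{Step 1: integrability of $\rho$.}
Let $2\le p<\infty$, and let $q\in(1,2)$ be as in \eqref{tension}.
The Sobolev and Calder\'on-Zygmund inequalities give $\|df\|_{2p}\le C\|\Delta f\|_q$.
Since $|df|^2\le|df||\xi_h|+|df||df-\xi_h|$, we obtain
\[
\|df\|_{2p}\le C\|\tau\|_q+C\|df\|_2\|\xi_h\|_{2p}+C\|df-\xi_h\|_2\|df\|_{2p},
\]
with $C$ independent of $h$.
By \eqref{decay}, we can fix $h$, independent of $t$, so that the last term is at most $\frac12\|df\|_{2p}$.
Then \eqref{tension} and \eqref{average} give $\|df\|_{2p}^2\le C(1+D)\|\rho\|_p$.
By \eqref{rho},
\[
\|\rho(t)\|_p\le\|\rho(T/2)\|_p+C\int_{T/2}^t(1+D)\|\rho\|_p.
\]
Since $D$ is integrable, Gronwall's inequality yields
\begin{equation}\label{Lp}
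\|\rho\|_p\le C,\qquad\|df\|_{2p}^2\le C(1+D)\qquad\text{for each }p\in[2,\infty).
\end{equation}

\medskip\noindent
\emph{Step 2: $D$ is bounded.}
Differentiate the first equation of \eqref{eq2} in time, pair it with $f_t$ and integrate.
This gives
\[
\frac12D'+\frac12\int_M\rho_t|f_t|^2+\|df_t\|_2^2\le C\int_M\big(|df|^2|f_t|^2+|df||df_t||f_t|\big).
\]
As $\rho_t\ge-2a\rho$, we get $D'+\|df_t\|_2^2\le2aD+C\|df\|_4^2\|f_t\|_4^2$.
By \eqref{rho}, $\rho$ has a positive lower bound, so $\|f_t\|_2^2\le CD$.
Ladyzhenskaya's inequality $\|f_t\|_4^2\le C\|f_t\|_2(\|f_t\|_2+\|df_t\|_2)$ now gives
\begin{equation}\label{Dprime}
D'+\frac12\|df_t\|_2^2\le C(1+\|df\|_4^4)D.
\end{equation}

Take $p=2/\alpha$ and $\kappa=p/(p-1)$, and put $y=1+D$.
Interpolating between $L^2$ and $L^{2p}$ and using \eqref{Lp}, we have $\|df\|_4^4\le C\|df\|_{2p}^{2\kappa}\le Cy^\kappa$.
So $y'\le Cy^{1+\kappa}$, that is, $(y^{-\kappa})'\ge-C$.

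Fix $t\ge3T/4$ and put $h=y(t)^{-\kappa}$.
We must bound $h$ from below, so we may assume $h\le h_0$.
For $s\in[t-h,t]$ we have $y(s)^{-\kappa}\le h+C(t-s)\le Ch$.
Together with \eqref{decay}, this gives
\[
c\,h^{1-1/\kappa}\le\int_{t-h}^ty=h+E(t-h)-E(t)\le Ch^\alpha.
\]
Since $1-1/\kappa=\alpha/2$, the number $h$ has a positive lower bound.
Hence $D$ is bounded.

\medskip\noindent
\emph{Step 3: continuation.}
By \eqref{Lp}, $df$ is now bounded in every $L^p(M)$ with $p<\infty$.
By \eqref{Dprime} and the Sobolev inequality, $\int_{T/2}^T\|f_t\|_8^2<\infty$.
Since
\[
\|df\|_\infty\le C\|\Delta f\|_4\le C\|\rho\|_8\|f_t\|_8+C\|df\|_8^2,
\]
we obtain $\int_0^T\|df\|_\infty^2<\infty$.
By \eqref{rho}, $\rho$ extends to a positive continuous function on $M\times[0,T]$.

Thus $f_t-\rho^{-1}\Delta f=\rho^{-1}A(f)(df,df)$ is a uniformly parabolic equation with continuous coefficients, and its right side lies in $L^p(M\times[0,T))$ for all $p<\infty$.
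The $L^p$ estimate for such equations \cite[Chapter IV, \S9]{LSU} bounds $f_t$ and $\nabla^2f$ in $L^p(M\times[0,T))$.
For $p>4$, the parabolic Sobolev embedding shows that $f$ and $df$ are uniformly H\"older continuous.
This contradicts Lemma~\ref{local} and proves Theorem~\ref{main1}. \qed

\section{Infinite time analysis}
\label{sec4}

From now on the solution is global, and constants may depend on it but not on time.
We first show that all weak limits at infinite time are harmonic.
We deduce that the local scale of the map changes slowly, which gives $\rho$ time to adjust to it.

Fix finitely many isothermal charts $z_j:U_j\to\R^2$ and cut-off functions $\chi_j\in C_c^\infty(U_j)$ such that the interiors of the sets $\{\chi_j=1\}$ cover $M$.
A \emph{frame} is a sequence $(x_n,r_n)$ with $x_n\to x\in M$ and $0<r_n\to0$.
The expression $x_n+r_nz$ refers to the first chart with $\chi_j=1$ near $x$.
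Recall from Sacks-Uhlenbeck \cite{SU81} that a harmonic map $\R^2\to N$ of finite energy extends smoothly to $S^2$, and that $\ep_0>0$.

\begin{lemma}\label{weak}
Let $U\subset\R^2$ be open, and let $v_n:U\to N$ be smooth maps of bounded energy with $\|\tau(v_n)\|_{L^1(U)}\to0$.
If $v_n\rightharpoonup v$ in $W^{1,2}_{loc}$, then $v$ is a smooth harmonic map and $dv_n\to dv$ in $L^1_{loc}$.
\end{lemma}

\begin{proof}
The last claim holds because $\Delta v_n$ is bounded in $L^1$.
For the first we follow Rivi\`ere \cite{R07}.
Let $\Pi_n$ be the orthogonal projection onto $T_{v_n}N$, and put $\Omega_n=\Pi_n\nabla\Pi_n-(\nabla\Pi_n)\Pi_n$.
Then $\Omega_n$ is antisymmetric, $|\Omega_n|\le C|dv_n|$, and $\Delta v_n+\Omega_n\cdot\nabla v_n=\tau(v_n)$.
Also $\Omega_n$ converges weakly in $L^2$ to the corresponding expression $\Omega$ for $v$.

After passing to a subsequence, all but finitely many points of $U$ lie in a disc on which $\|\Omega_n\|_{L^2}$ is eventually below the threshold of \cite[Theorem I.4]{R07}.
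On such a disc, that theorem gives matrix functions $G_n,H_n$ with
\[
\nabla G_n-G_n\Omega_n=\nabla^\perp H_n,
\]
where $G_n$ and $G_n^{-1}$ are bounded in $L^\infty\cap W^{1,2}$ and $H_n$ is bounded in $W^{1,2}$.
Hence
\[
\operatorname{div}(G_n\nabla v_n+H_n\nabla^\perp v_n)=G_n\tau(v_n)\to0\quad\text{in }L^1.
\]
By Rellich's theorem both identities pass to subsequential weak limits $G,H$.
They give $\operatorname{div}(G\nabla v)=(\nabla G-G\Omega)\cdot\nabla v$.
Testing with $\zeta G^{-1}$, for $\zeta\in C_c^\infty$, yields $\Delta v+\Omega\cdot\nabla v=0$.
Points have zero capacity, so $v$ is weakly harmonic on all of $U$.
It is smooth by H\'elein's regularity theorem \cite{H02}.
\end{proof}

\begin{lemma}\label{limits}
Let $t_n\to\infty$.
Let $v_n$ be either $f(t_n)$, or $f(x_n+r_nz,t_n)$ for a frame $(x_n,r_n)$.
Then a subsequence converges weakly in $W^{1,2}_{loc}$ to a harmonic map $v$, defined on $M$ or on $\R^2$ respectively.
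Moreover $E(v)\le E_0$ and $dv_n\to dv$ in $L^1_{loc}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{key} with $t=t_n$ and $h=1$, there are $s_n\in[t_n-1,t_n]$ with
\[
D(s_n)+\|df(s_n)-df(t_n)\|_2^2+\int_M|df(s_n)|^2|f(s_n)-f(t_n)|^2\to0.
\]
Define $v_n'$ like $v_n$, with $s_n$ in place of $t_n$, and pass to weak limits $v$ and $v'$.
The energy and the $L^1$ norm of the tension field are conformally invariant.
By \eqref{tension} and Lemma~\ref{weak}, $v'$ is harmonic and $dv_n'\to dv'$ in $L^1_{loc}$.
Hence also $dv_n\to dv'$ in $L^1_{loc}$, and $v-v'$ is constant.
Fatou's lemma gives $\int|dv'|^2|v-v'|^2=0$.
So either $v=v'$ or $v$ is constant, and in both cases $v$ is harmonic.
\end{proof}

We do not yet know that energy passes to these limits.
So we measure concentration by a quantity that does, namely the scale invariant expression
\[
m(v;y,r)=\frac1r\int_{B_r(y)}|dv|.
\]

\begin{lemma}\label{epreg}
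There are $\ep>0$ and $C$, depending only on $M$ and $N$, with the following property.
Let $B=B_r(x)$ be a ball in $M$ with $r\le1$, or any Euclidean disc.
Let $v:\overline B\to N$ be smooth, with $m(v;y,s)\le2\ep$ whenever $d(x,y)+s<r$.
Then, for $\varphi=(1-d(x,\cdot)^2/r^2)_+^2$,
\[
\|\varphi\,dv\|_{L^4}+\|\varphi\nabla^2v\|_{L^{4/3}}\le C\|\varphi\tau(v)\|_{L^{4/3}}+Cr^{-1/2}\|dv\|_{L^2(B)}.
\]
In particular, every nonconstant harmonic map $\omega:\R^2\to N$ of finite energy has $m(\omega;y,s)>2\ep$ for some $y$ and $s$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$.
We use Hedberg's method \cite{He72}.
Let $\mathcal M$ be the maximal function of $\varphi|\nabla^2v|$.
For $y\in B$ put $\delta=(1-d(x,y))/2$, so that $\varphi$ is comparable to $\delta^2$ on $B_\delta(y)$.
For $0<s\le\delta$,
\[
|dv(y)|\le\frac C{s^2}\int_{B_s(y)}|dv|+C\int_{B_s(y)}\frac{|\nabla^2v|}{d(y,\cdot)}\le\frac{C\ep}s+\frac{Cs\,\mathcal M(y)}{\varphi(y)}.
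\]
Take $s=\min\{\delta,(\ep\varphi(y)/\mathcal M(y))^{1/2}\}$.
If $s=\delta$, we get $|dv(y)|\le C\ep/\delta$, so $\varphi|dv|\le C$ at $y$.
Otherwise we get $\varphi|dv|^2\le C\ep\mathcal M$ at $y$.
In both cases $\varphi|dv|^2\le C\ep\mathcal M+C|dv|$.

Apply the Calder\'on-Zygmund inequality to $\varphi(v-\bar v)$, where $\bar v$ is the mean of $v$ on $B$.
With the Poincar\'e and maximal inequalities, this gives
\[
\begin{split}
\|\varphi\nabla^2v\|_{L^{4/3}}&\le C\|\varphi\tau(v)\|_{L^{4/3}}+C\|\varphi|dv|^2\|_{L^{4/3}}+C\|dv\|_{L^2(B)}\\
&\le C\|\varphi\tau(v)\|_{L^{4/3}}+C\ep\|\varphi\nabla^2v\|_{L^{4/3}}+C\|dv\|_{L^2(B)}.
\end{split}
\]
For small $\ep$ the middle term is absorbed.
The Sobolev inequality for $\varphi|dv|$ gives the $L^4$ bound.
The last claim follows by letting $r\to\infty$.
\end{proof}

Fix this $\ep$, and define the local scale of the solution by
\[
R(x,t)=\inf\Big(\{1\}\cup\{r+d(x,y):y\in M,\ 0<r\le1,\ m(f(t);y,r)\ge\ep\}\Big).
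\]
It is $1$-Lipschitz in $x$, and it has a positive lower bound on bounded time intervals.
Lemma~\ref{epreg} applies to $f(t)$ on $B_r(x)$ whenever $r\le R(x,t)$.

\begin{lemma}\label{scale}
There is $K\ge1$ such that for every $\ell>0$, and all $t$ large enough in terms of $\ell$,
\begin{equation}\label{Rslow}
R(x,t)\le KR(x,s)\qquad\text{for }x\in M,\ s\in[t-\ell,t].
\end{equation}
Moreover $\min_xR(x,t)\ge e^{-o(\sqrt t)}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We compare $1/R$ with a function that is more stable under perturbation,
\[
P(x,t)=1+\sup_{y\in M,\ 0<r\le1}\frac{(m(f(t);y,r)-\ep)_+}{r+d(x,y)}.
\]
We claim that
\begin{equation}\label{PR}
c\le P(x,t)R(x,t)\le C\qquad\text{for all }x,t.
\end{equation}
Only pairs with $r+d(x,y)\ge R(x,t)$ contribute to $P$, and $m\le C\sqrt{E_0}$.
This gives the upper bound.

Suppose that $P(x_n,t_n)R_n\to0$, where $R_n=R(x_n,t_n)$.
Then $R_n\to0$, so $t_n\to\infty$.
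Choose $y_n,r_n$ with $m(f(t_n);y_n,r_n)\ge\ep$ and $r_n+d(x_n,y_n)\le2R_n$.
By Lemma~\ref{limits}, a subsequence converges in the frame $(y_n,r_n)$ to a harmonic map $\omega$, and the differentials converge in $L^1_{loc}$.
So $\omega$ is not constant, and by Lemma~\ref{epreg} it has $m>2\ep$ on some disc.
Scaling back, for large $n$ we find $y_n',r_n'$ with $m(f(t_n);y_n',r_n')\ge2\ep$ and $r_n'+d(x_n,y_n')\le C_\omega R_n$.
Then $P(x_n,t_n)R_n\ge\ep/C_\omega$.
This contradiction proves \eqref{PR}.

We have $|m(f(t);y,r)-m(f(s);y,r)|\le C\|df(t)-df(s)\|_2$.
So for all $s$ and $t$,
\[
P(x,t)-P(x,s)\le\frac{C\|df(t)-df(s)\|_2}{R(x,t)}\le C\|df(t)-df(s)\|_2\,P(x,t).
\]
By \eqref{slow}, for large $s$ and $s\le t\le s+1$ we conclude that
\[
|\log P(x,t)-\log P(x,s)|\le C\big(E(s-1)-E(t)\big)^{1/2}.
\]
The right side tends to zero as $s\to\infty$.
Hence, for fixed $\ell$ and large $t$, we have $P(x,s)\le2P(x,t)$ for $s\in[t-\ell,t]$.
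With \eqref{PR} this gives \eqref{Rslow}.

Finally, sum over unit intervals starting at a large integer $j$, and use the Cauchy-Schwarz inequality.
We get
\[
\log P(x,t)\le\log P(x,j)+C\sqrt t\,\big(E(j-1)-E_\infty\big)^{1/2}.
\]
Divide by $\sqrt t$, let $t\to\infty$, and then let $j\to\infty$.
\end{proof}

We can now prove scale invariant estimates at all large times.

\begin{prop}\label{uniform}
There are $p>2$ and $C$ such that for all $x$ and all large $t$, with $R=R(x,t)$,
\begin{equation}\label{scaleinv}
\|\rho\|_{L^2(B_{R/2}(x))}\le CR^{-1},\qquad\|df\|_{L^p(B_{R/4K}(x))}\le CR^{2/p-1}.
\end{equation}
Moreover, if $B=B_r(x)$ and $2B=B_{2r}(x)$ with $r\le R/4$, then
\begin{align}
r\|\tau\|_{L^{4/3}(2B)}^2&\le C\int_{2B}\rho|f_t|^2,\label{loctau}\\
r\|df\|_{L^4(B)}^2+r\|\nabla^2f\|_{L^{4/3}(B)}^2&\le C\int_{2B}\big(\rho|f_t|^2+|df|^2\big).\label{locdf}
\end{align}
\end{prop}

\begin{proof}
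Let $Z(t)=\sup_xR(x,t)\|\rho(t)\|_{L^2(B_{R(x,t)/2}(x))}$.
This is bounded on bounded time intervals.
Fix $\ell$, and let $t$ be so large that \eqref{Rslow} holds.
Put $r=R(x,t)/2K$, so that $r\le R(x,s)/2$ for $s\in[t-\ell,t]$.
Let $\varphi$ be the cut-off function of Lemma~\ref{epreg} for $B_r(x)$, and let $Y(s)=\|\varphi^2\rho(s)\|_2$.
On $[t-\ell,t]$, the equation for $\rho$, Lemma~\ref{epreg} and \eqref{tension} give
\[
Y'\le2b\|\varphi\,df\|_4^2-2aY\le(CD-2a)Y+C/r.
\]
Since $\int D\le E_0$ and $Y(t-\ell)\le Z(t-\ell)/r$, it follows that
\[
r\|\rho(t)\|_{L^2(B_{r/2}(x))}\le Ce^{-2a\ell}Z(t-\ell)+C.
\]
As $R$ is $1$-Lipschitz, $B_{R(x,t)/2}(x)$ is covered by $C(K)$ balls $B_{R(x',t)/4K}(x')$ with $R(x',t)\ge R(x,t)/2$.
Therefore
\[
Z(t)\le C_1e^{-2a\ell}Z(t-\ell)+C_1
\]
for large $t$, where $C_1$ does not depend on $\ell$.
Choosing $\ell$ with $C_1e^{-2a\ell}\le1/2$ shows that $Z$ is bounded.
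This is the first estimate in \eqref{scaleinv}.
H\"older's inequality then gives \eqref{loctau}, and Lemma~\ref{epreg} on $2B$ gives \eqref{locdf}.

The second estimate in \eqref{scaleinv} needs a further argument, because we have no uniform bound on $D(t)$.
Let $B=B_{R/4K}(x)$.
By \eqref{Rslow} with $\ell=1$, the estimate \eqref{locdf} holds on $B$ at all times in $[t-1,t]$.
Averaging it in time, and using \eqref{decay}, we get for $h\le1$
\[
\|\xi_h(t)\|_{L^4(B)}\le C(Rh)^{-1/2},\qquad\|\xi_h(t)-\xi_{h/2}(t)\|_2\le Ch^{\alpha/2}.
\]
Put $\lambda=\alpha/4$ and $1/p=(1-\lambda)/2+\lambda/4$.
Interpolation gives $\|\xi_1\|_{L^p(B)}\le CR^{2/p-1}$ and
\[
\|\xi_h-\xi_{h/2}\|_{L^p(B)}\le CR^{2/p-1}h^{((1-\lambda)\alpha-\lambda)/2}.
\]
The exponent of $h$ is positive, and $\xi_h(t)\to df(t)$ as $h\to0$.
Summing over $h=2^{-j}$ finishes the proof.
\end{proof}

\section{Bubble decomposition - Proof of Theorem~\ref{main2}}
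\label{sec5}

Let $t_n\to\infty$ and $f_n=f(t_n)$.
We extract the bubbles as weak limits, in the manner of Brezis-Coron \cite{BC85}, and then improve the convergence by Proposition~\ref{uniform}.
Two frames $(x_n,r_n)$ and $(x_n',r_n')$ are \emph{separated} if
\[
\frac{r_n}{r_n'}+\frac{r_n'}{r_n}+\frac{d(x_n,x_n')}{r_n}\to\infty.
\]

\begin{definition}\label{decomp}
A \emph{bubble decomposition} of $(f_n)$ consists of a harmonic map $f_\infty:M\to N$, pairwise separated frames $(x_n^i,r_n^i)$ and nonconstant harmonic maps $\omega^i:\R^2\to N$, for $1\le i\le k$, such that the following hold.
\begin{enumerate}
\item[(1)] $f_n\rightharpoonup f_\infty$ in $W^{1,2}(M)$, and $f_n(x_n^i+r_n^iz)\rightharpoonup\omega^i(z)$ in $W^{1,2}_{loc}(\R^2)$.
\item[(2)] No subsequence has a nonconstant weak limit in a frame separated from all these frames.
\end{enumerate}
We allow $k=0$.
\end{definition}

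Suppose that (1) holds.
With $\chi$ the cut-off function of the relevant chart, define $\R^L$-valued one-forms on $M$ by
\[
\beta_n^i=\chi\,d\Big[\omega^i\Big(\frac{\cdot-x_n^i}{r_n^i}\Big)\Big],\qquad\theta_n=df_n-df_\infty-\sum_{i=1}^k\beta_n^i.
\]
The $L^2$ product of one-forms is conformally invariant.
Approximating $d\omega^i$ by compactly supported forms, we see that $\beta_n^i$ tends weakly to zero on $M$ and in every frame separated from its own.
So $df_\infty,\beta_n^1,\dots,\beta_n^k$ are asymptotically orthogonal.
Also $\langle df_n,\beta_n^i\rangle_{L^2}$ and $\|\beta_n^i\|_2^2$ both tend to $2E(\omega^i)$.
Hence
\begin{equation}\label{pyth}
\lim_{n\to\infty}\frac12\|\theta_n\|_2^2=\lim_{n\to\infty}E(f_n)-E(f_\infty)-\sum_{i=1}^kE(\omega^i).
\end{equation}
In particular $k\le E_0/\ep_0$.
Define the $1$-Lipschitz function
\[
\sigma_n(x)=\min\big\{1,\ d(x,x_n^1)+r_n^1,\ \dots,\ d(x,x_n^k)+r_n^k\big\}.
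\]

\begin{lemma}\label{exist}
Every sequence $t_n\to\infty$ has a subsequence with a bubble decomposition.
For any bubble decomposition,
\begin{enumerate}
\item[(a)] $\theta_n$ tends weakly to zero on $M$, and in every frame along every subsequence;
\item[(b)] there is $c_1\in(0,1]$ such that $R(\cdot,t_n)\ge c_1\sigma_n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a weak limit $f_\infty$.
As long as (2) fails, pass to a subsequence and add a frame.
All limits are harmonic by Lemma~\ref{limits}, and the process stops because $k\le E_0/\ep_0$.

For (a), pass to a further subsequence along which the given frame is either separated from all the $(x_n^i,r_n^i)$, or differs from exactly one of them by a convergent translation and dilation.
In the first case every term of $\theta_n$ tends weakly to zero, by (2).
In the second case the limits of $df_n$ and $\beta_n^i$ cancel, and the other terms tend weakly to zero.

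If (b) fails, then along a subsequence there are $y_n,s_n$ with $m(f_n;y_n,s_n)\ge\ep$ and $s_n/\sigma_n(y_n)\to0$.
We may assume that $y_n$ converges.
The frame $(y_n,s_n)$ is separated from all the others, and by Lemma~\ref{limits} a subsequence has a nonconstant limit in it.
This contradicts (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(i) Take a bubble decomposition.
On a compact subset of $M\setminus\{x^1,\dots,x^k\}$, the function $\sigma_n$ is bounded below for large $n$.
By Lemma~\ref{exist}(b) and \eqref{scaleinv}, $df_n$ is bounded in $L^p_{loc}(M\setminus\{x^1,\dots,x^k\})$.
It converges in $L^1$ by Lemma~\ref{limits}.
Since $p>2$, this gives local convergence in $W^{1,2}$ and local uniform convergence.

For the bubbles, pass to a subsequence along which $(x_n^j-x_n^i)/r_n^i$ converges in $\R^2\cup\{\infty\}$ whenever $x^j=x^i$.
Away from these limits, $\sigma_n(x_n^i+r_n^iz)/r_n^i$ is locally bounded below.
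As \eqref{scaleinv} is scale invariant, the same argument applies.

(ii) By Lemma~\ref{scale}, $M$ is covered by $e^{o(\sqrt t)}$ balls $B_{R(x,t)/4K}(x)$.
Summing \eqref{scaleinv} over them gives the first claim.
For a suitable $C$, the energy of $f_n$ in $B_{Cr_n^i}(x_n^i)$ is bounded below.
So H\"older's inequality gives $(r_n^i)^{1-2/p}\|df_n\|_p\ge c$, and the second claim follows.

(iii) By \eqref{rho},
\[
\begin{split}
\rho(t)-\frac ba|df(t)|^2={}&e^{-2at}\Big(\rho(0)-\frac ba|df(t)|^2\Big)\\
&+2b\int_0^te^{-2as}\big(|df(t-s)|^2-|df(t)|^2\big)\,ds.
\end{split}
\]
The last bracket has $L^1$ norm at most $4E_0$.
By \eqref{slow}, this norm tends to zero as $t\to\infty$ for each fixed $s$.
Dominated convergence finishes the proof.
\end{proof}

\section{Energy identity - Proof of Theorem~\ref{main3}}
\label{sec6}

We first show that the lost energy does not depend on the sequence of times.
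We then compute it along one well chosen sequence.

\begin{lemma}\label{sard}
Let $\mathcal E$ be the set of all finite sums $E(v^0)+\dots+E(v^k)$, where $v^0:M\to N$ and $v^1,\dots,v^k:S^2\to N$ are harmonic.
Then $\mathcal E$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $\Sigma$ be $M$ or $S^2$, and let $v:\Sigma\to N$ be harmonic.
We use the Lyapunov-Schmidt reduction.
Write the maps near $v$ in $C^{2,\gamma}$ as $\pi(v+V)$, with $V$ a section of $v^*TN$.
Let $\mathcal T(V)$ be the $L^2$ gradient of $V\mapsto E(\pi(v+V))$.
Its linearization at $0$ is the Jacobi operator $\mathcal J$, which is elliptic and self-adjoint.
By the implicit function theorem, $\{V:\mathcal T(V)\in\ker\mathcal J\}$ is, near $0$, a smooth finite dimensional manifold $\mathcal Z$.
It contains all harmonic maps near $v$.

The set of smooth maps is separable in the $C^{2,\gamma}$ norm.
So countably many such manifolds contain all harmonic maps $\Sigma\to N$.
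On each product $\mathcal Z^0\times\dots\times\mathcal Z^k$ the sum of the energies is a smooth function, and tuples of harmonic maps are critical points of it.
The claim follows from Sard's theorem.
\end{proof}

\begin{prop}\label{constant}
There is $\nu\ge0$ such that \eqref{identity} holds for every bubble decomposition along every sequence $t_n\to\infty$.
\end{prop}

\begin{proof}
Call a one-form an \emph{atom} if it equals $dv$ with $v:M\to N$ harmonic, or $\chi_j\,d(v\circ z_j)$ with $v:\R^2\to N$ harmonic, where in both cases $E(v)\le E_0$.
Let $\mathcal B$ be the set of sums of at most $1+E_0/\ep_0$ atoms.
Let $\delta(t)$ be the $L^2$ distance from $df(t)$ to $\mathcal B$.
This is a bounded continuous function of $t$.

Take a bubble decomposition along $t_n$.
We claim that $\langle\theta_n,\gamma_n\rangle_{L^2}\to0$ for every sequence $\gamma_n\in\mathcal B$.
We use the energy identity for harmonic maps, due to Jost \cite{J91} and Parker \cite{P96}.
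It says that a sequence of harmonic maps of bounded energy on $M$ or $S^2$ has a subsequence with a weak limit and finitely many bubbles in separated frames, whose energies add up to the limiting energy.
By the computation that gave \eqref{pyth}, the remainder of such a subsequence tends to zero in $L^2$.
Thus every subsequence of $\gamma_n$ has a further subsequence which, up to $o(1)$ in $L^2$, is the sum of a fixed form and finitely many fixed $L^2$ forms rescaled into frames.
The claim now follows from Lemma~\ref{exist}(a).

The form $\gamma_n'=df_n-\theta_n$ lies in $\mathcal B$, so $\delta(t_n)\le\|\theta_n\|_2$.
Conversely, for any $\gamma_n\in\mathcal B$ the claim gives
\[
\|df_n-\gamma_n\|_2^2\ge\|\theta_n\|_2^2+2\langle\theta_n,\gamma_n'-\gamma_n\rangle_{L^2}=\|\theta_n\|_2^2+o(1).
\]
By \eqref{pyth},
\[
E_\infty-\frac12\delta(t_n)^2\to E(f_\infty)+\sum_{i=1}^kE(\omega^i)\in\mathcal E.
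\]
Every sequence of times has a subsequence with a bubble decomposition.
So all limit points of $E_\infty-\frac12\delta(t)^2$ as $t\to\infty$ lie in $\mathcal E$.
By continuity they form an interval, and by Lemma~\ref{sard} this interval is a point.
We take $\nu=\lim_{t\to\infty}\frac12\delta(t)^2$.
\end{proof}

Since $D$ is integrable, we can choose, as in \cite{P24}, times $t_n\to\infty$ with
\begin{equation}\label{good}
t_nD(t_n)\to0.
\end{equation}
Fix a bubble decomposition along a subsequence.
By \eqref{pyth} and Proposition~\ref{constant}, it remains to prove that $\|\theta_n\|_2\to0$ in cases (a) and (b).

Let $B_n(y)$ be the ball with center $y$ and radius $c_1\sigma_n(y)/10$.
By Lemma~\ref{exist}(b), the estimates \eqref{loctau} and \eqref{locdf} hold on it.
By Vitali's lemma there is a cover $\mathcal W_n$ of $M$ by such balls, for which the concentric balls of one fifth the radius are disjoint.
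By the definition of $\sigma_n$, for each $j\ge0$ at most $C$ of these balls have $2^{-j-1}<\sigma_n(y)\le2^{-j}$.
Since $\sigma_n$ is comparable to $\sigma_n(y)$ on $2B_n(y)$, the doubled balls have bounded overlap.

\begin{lemma}\label{whitney}
We have $\eta_n:=\sup_{y\in M}\sigma_n(y)^{1/3}\|\theta_n\|_{L^3(B_n(y))}\to0$.
Consequently $\theta_n\to0$ in the weak Lebesgue space $L^{2,\infty}(M)$.
\end{lemma}

\begin{proof}
Since $\omega^i$ is smooth on $S^2$,
\begin{equation}\label{tail}
|\nabla^l\beta_n^i|\le Cr_n^i\big(r_n^i+d(\cdot,x_n^i)\big)^{-2-l}\le C\sigma_n^{-1-l}\qquad(l=0,1).
\end{equation}
Take any points $y_n$, and pass to a subsequence along which $y_n$ and $\sigma_n(y_n)$ converge.
Rescale $B_n(y_n)$ to unit size.
By \eqref{locdf}, \eqref{good} and \eqref{tail}, the rescaled forms $\theta_n$ are bounded in $W^{1,4/3}$, hence precompact in $L^3$.
They tend weakly to zero by Lemma~\ref{exist}(a).
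This proves $\eta_n\to0$.
Applying Chebyshev's inequality on each ball of $\mathcal W_n$, we get for every $\lambda>0$
\[
\big|\{|\theta_n|>\lambda\}\big|\le C\sum_{j\ge0}\min\{4^{-j},2^j\eta_n^3\lambda^{-3}\}\le C\eta_n^2\lambda^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(a)]
We use H\'elein's conservation laws \cite{H02} and the duality between $L^{2,1}$ and $L^{2,\infty}$, following Lin-Rivi\`ere \cite{LR02}.
Bayer-Roberts \cite{BR26} treat homogeneous targets for other approximations of harmonic maps.
The new point here is that Theorem~\ref{main2}(ii) controls the error in the conservation law.

Choose finitely many Killing fields that span each tangent space of $N$.
For each such field $X$, consider the one-form $J_n=\langle X(f_n),df_n\rangle$.
Then $|df_n|\le C\sum_X|J_n|$.
By Lemma~\ref{exist}(a), $\|\theta_n\|_2^2=\langle\theta_n,df_n\rangle_{L^2}+o(1)$.
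So it is enough to show that $\int_M|\theta_n||J_n|\to0$ for each $X$.

Take the Hodge decomposition $J_n=d\phi_n+*d\psi_n+\zeta_n$, where $\phi_n$ and $\psi_n$ have mean zero.
All three terms are bounded in $L^2$, so the harmonic part $\zeta_n$ is bounded in $L^\infty$.
Up to sign, $\Delta\psi_n$ is the sum of Jacobians $*\sum_{l=1}^Ld(X^l(f_n))\wedge df_n^l$.
Wente's inequality in its Lorentz space form \cite[Section 3.4]{H02} says that the solution of $\Delta\psi=*(dv\wedge dw)$ on a disc with zero boundary values satisfies $\|d\psi\|_{L^{2,1}}\le C\|dv\|_{L^2}\|dw\|_{L^2}$.
On each coordinate disc, $\psi_n$ differs from a sum of such solutions by a harmonic function of bounded energy.
Hence $d\psi_n$ is bounded in $L^{2,1}(M)$.
By Lemma~\ref{whitney},
\[
\int_M|\theta_n|\big(|d\psi_n|+|\zeta_n|\big)\le C\|\theta_n\|_{L^{2,\infty}}\to0.
\]

Since $X$ is a Killing field, $\Delta\phi_n=\langle X(f_n),\tau_n\rangle$, where $\tau_n=\tau(f_n)$.
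The Green function of $M$ is bounded by $C(1+|\log d(x,y)|)$.
Splitting the Green integral at distance $e^{-t_n}$ gives
\[
\|\phi_n\|_\infty\le Ct_n\|\tau_n\|_1+Ct_ne^{-t_n/2}\|\tau_n\|_{4/3}.
\]
By \eqref{tension} and Theorem~\ref{main2}(ii), $\|\tau_n\|_{4/3}\le e^{o(\sqrt{t_n})}$, so the last term tends to zero.
Therefore, by \eqref{tension} and \eqref{good},
\[
\|d\phi_n\|_2^2\le C\|\phi_n\|_\infty\|\tau_n\|_1\le Ct_nD(t_n)+o(1)\to0.
\]
As $\theta_n$ is bounded in $L^2$, we conclude that $\int_M|\theta_n||J_n|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(b)]
We follow the neck argument of Ding-Tian \cite{DT95}, using Theorem~\ref{main2}(ii) to bound the conformal length of the necks.
Fix $x\in\{x^1,\dots,x^k\}$.
Along a subsequence, one of the bubbles at $x$ has the smallest scale, which we call $r_n$.
Translate the coordinate $z$ so that this bubble is centered at $0$.
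By the tower condition, on a fixed disc $\sigma_n$ is comparable to $|z|+r_n$.
Also \eqref{tail} gives $|\beta_n^j|\le Cr_n^j(r_n^j+|z|)^{-2}$ for each bubble at $x$.

Choose $K_n\to\infty$ with $\eta_n^2\log K_n\to0$.
Define the neck region at $x$ by
\[
\mathcal A_n=\{K_nr_n<|z|<1/K_n\}\setminus\bigcup_{x^j=x}\{r_n^j/K_n\le|z|\le K_nr_n^j\}.
\]
It is a union of at most $k$ annuli.
The complement of all the neck regions meets at most $C\log K_n$ balls of $\mathcal W_n$.
So the integral of $|\theta_n|^2$ over this complement is at most $C\eta_n^2\log K_n\to0$.
On $\mathcal A_n$, the forms $df_\infty$ and $\beta_n^j$ tend to zero in $L^2$.
It remains to show that $\int_{\mathcal A_n}|df_n|^2\to0$.
We compute in the flat metric, with polar coordinates $(s,\vartheta)$.

Let $\zeta_n\ge0$ be a bounded radial cut-off function which equals $1$ on $\mathcal A_n$, is supported in these annuli widened by a factor $2$, and has $\|d\zeta_n\|_2\le C$.
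On the annuli widened by a factor $4$, the function $|z|(|df_\infty|+\sum_j|\beta_n^j|)$ tends to zero uniformly.
Let $\bar f_n(s)$ be the mean of $f_n$ on the circle $|z|=s$.
By Lemma~\ref{whitney} and Morrey's inequality, $f_n-\bar f_n\to0$ uniformly on the support of $\zeta_n$.
On each circle $\int\langle\partial_sf_n,\partial_s(f_n-\bar f_n)\rangle\,d\vartheta\ge0$, and $\Delta f_n$ is bounded in $L^1$.
Integration by parts therefore gives
\begin{equation}\label{angular}
\begin{split}
\int_{\mathcal A_n}s^{-2}|\partial_\vartheta f_n|^2&\le\int\zeta_n\langle df_n,d(f_n-\bar f_n)\rangle\\
&\le C\big(\|\Delta f_n\|_1+\|d\zeta_n\|_2\|df_n\|_2\big)\sup_{\operatorname{supp}\zeta_n}|f_n-\bar f_n|\to0.
\end{split}
\end{equation}

For the radial part we use the Pohozaev identity
\[
\int_0^{2\pi}\big(s^2|\partial_sf_n|^2-|\partial_\vartheta f_n|^2\big)\,d\vartheta=2\int_{|z|<s}\langle\tau(f_n),z\cdot\nabla f_n\rangle.
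\]
On a ball $B\in\mathcal W_n$ of radius $r_B$ that meets $\{|z|<1/K_n\}$, we have $|z|\le Cr_B$.
By \eqref{loctau}, \eqref{locdf}, the Cauchy-Schwarz inequality and bounded overlap, the right side is at most
\[
C\sum_{B\in\mathcal W_n}r_B\|\tau(f_n)\|_{L^{4/3}(B)}\|df_n\|_{L^4(B)}\le C\sqrt{D(t_n)}\sqrt{D(t_n)+E_0}.
\]
Integrate against $ds/s$ over the radii of $\mathcal A_n$, and use \eqref{angular}.
We obtain
\[
\int_{\mathcal A_n}|df_n|^2\le o(1)+C\sqrt{D(t_n)}\,\log\frac1{r_n}.
\]
By Theorem~\ref{main2}(ii), $\log(1/r_n)=o(\sqrt{t_n})$.
So the last term tends to zero by \eqref{good}, and $\nu=0$.
\end{proof}

\end{document}
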